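\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainlemma}[lemma]{Main Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{The Sparse Effective Nullstellensatz\\ by Cancellation at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sombra's sparse effective Nullstellensatz over an
arbitrary field. We cut a variety by successive hyperplanes and follow its
Chow form. The components at infinity contribute factors which can simply be
cancelled, so that the induction involves no estimates at all.
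\end{abstract}

\section*{Introduction}

Our subject is the size of the Newton polytopes in a B\'ezout identity.

Let $k$ be a field with algebraic closure $K$. If
$f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have no common zero in $K^n$, the equation
\begin{equation}\label{bezout}
1=g_1f_1+\cdots+g_sf_s
\end{equation}
has a polynomial solution. Single exponential bounds for its degree are due to
Brownawell \cite{Bro} and, in sharp form, to Koll\'ar \cite{Kol88}. Sombra
\cite{Som} found bounds which reflect the monomials that actually occur in
the $f_i$.

The \emph{Newton polytope} $\N(f_1,\dots,f_s)$ of a family of Laurent
polynomials is the convex hull of their exponents. The \emph{unmixed volume}
of a lattice polytope $P$ of dimension $\rho$ is the positive integer
$\rho!\vol(P)$, where the lattice of integer vectors parallel to $P$ is given
covolume one. We prove the main theorem of \cite{Som} in the following form.

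\begin{theorem}\label{t1}
Suppose that $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have no common zero in $K^n$.
Put $P=\N(x_1,\dots,x_n,f_1,\dots,f_s)$ and $U=n!\vol(P)$. Then
\eqref{bezout} has a solution in $k[x_1,\dots,x_n]$ with
$\N(g_i)\subseteq(U-1)P$. In particular
\[
\N(g_if_i)\subseteq UP\subseteq n^{n+3}\,UP\qquad(i=1,\dots,s).
\]
\end{theorem}

The factor $n^{n+3}U$ is that of \cite[Theorem 1]{Som}. The factor $U$ was
obtained by Herrero, Jeronimo and Sabia \cite[Proposition 2]{HJS} from a
theorem of Jelonek \cite{Jel}. Our argument also covers the Laurent case,
for which \cite[Theorem 2]{Som} has $D=n^{2n+3}U^2$.

\begin{theorem}\label{t2}
Suppose that $f_1,\dots,f_s\in k[x_1^{\pm1},\dots,x_n^{\pm1}]$ have no common
zero in $(K^*)^n$. Let $P=\N(f_1,\dots,f_s)$ have dimension $\rho$ and unmixed
volume $U$, and put $D=(\rho+1)U$. Then there are a point $a\in DP\cap\Z^n$
and Laurent polynomials $g_i$ over $k$ satisfying \eqref{bezout} and
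$\N(g_if_i)\subseteq DP-a$. The same is true with $D=n^{2n+3}U^2$.
\end{theorem}

What we offer is the proof; we claim no novelty for the bounds. Its first
step is Sombra's: taking the monomials of $P$ as coordinates, one turns the
$f_i$ into linear equations on a variety of degree at most $U$. The difficulty
lies in the Nullstellensatz for these linear equations.

In \cite{Som} this is settled with regular sequences and primary
decompositions in a Cohen--Macaulay ring, which requires a normal dilate of
$P$ and Hochster's theorem. Li, Meng, Su and Zhu \cite{LMSZ} have recently
obtained sharp bounds in such rings by duality and Koszul complexes. The
simplest earlier method known to us is Jelonek's; see also \cite{DKS} and
\cite[Section 4]{HJS}. One adjoins a variable $z$, shows that
$(x,z)\mapsto(x,zf(x))$ is a closed embedding, and composes it with a generic
projection to get a finite map. The minimal polynomial of $z$ is then monic.
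Its degree is bounded by a generalization of Perron's theorem, applied over
$K(z)$, and \eqref{bezout} is extracted from its expansion in powers of $z$.

Our proof of Theorem \ref{t1} dispenses with this construction. It uses no
finite map or integral equation, and neither the Cohen--Macaulay property nor
intersection multiplicities. The Chow form of an affine variety gives rise to
a classical set of equations for it, the \emph{Chow equations}. We show that,
on any linear subspace disjoint from the variety, a linear combination of
these equations with constant coefficients is identically $1$. This is a
short induction on the dimension in which no degree appears (Lemma
\ref{key}). The only quantitative input is the classical bound for the degree
of the Chow equations, which we reprove by counting dimensions (Lemma
\ref{degree}). For the degree of the toric variety we just count lattice
points.

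The induction has two close antecedents. Brownawell \cite{Bro}, using
Nesterenko's methods, cuts Chow forms by the equations and removes the
components at infinity. He obtains a lower bound for $\max_i|f_i|$ and
concludes with Skoda's division theorem. Koll\'ar \cite{Kol99} studies the
\emph{ideal} of Chow equations, and our congruence \eqref{cut} is a version
of the hyperplane section lemma that opens his Section 5. That ideal is not
multiplicative, so he passes to integral closures and then applies the
Brian\c{c}on--Skoda theorem. The point which we have not found in the
literature is to use the \emph{linear span} of the Chow equations, which does
not change when the components at infinity are removed.

Section 1 treats linear equations on an affine variety, and Section 2 deduces
Theorems \ref{t1} and \ref{t2}. Section 3 is a complement, which recovers the
bound of \cite{Som} for a polynomial in the radical of $(f_1,\dots,f_s)$.

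\setcounter{section}{-1}
\section{Notations and Conventions}

We work over $K$. This suffices because we always bound the supports of the
$g_i$: applying to their coefficients a $k$-linear map $K\to k$ which fixes
$1$ gives a solution over $k$ with no new monomials.

We view $\A^N$ as the open set $y_0\ne0$ of $\PP^N$, and call its complement
the hyperplane at infinity. Varieties are closed, possibly reducible, subsets
of these spaces. The empty set counts as having pure dimension $r$ for every
$r\ge-1$. We use the qualitative Nullstellensatz, the closedness of
projections along a projective variety, and the theorems on the dimension of
fibres and of hyperplane sections \cite[Chapter I]{Sha}.

For a nonempty variety $X\subseteq\A^N$ of pure dimension $r$, let $H_X(m)$ be
the dimension of the space of functions on $X$ given by polynomials of degree
at most $m$. The \emph{degree} of $X$ is the positive integer defined by
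$H_X(m)\sim(\deg X)\,m^r/r!$. It is the sum of the degrees of the components
of $X$ \cite[I.7]{Har}.

\section{An Effective Nullstellensatz for Linear Equations}

We identify a vector $v\in V=K^{N+1}$ with the polynomial
$v(y)=v_0+v_1y_1+\cdots+v_Ny_N$ on $\A^N$, and with its homogenization
$v_0y_0+\cdots+v_Ny_N$ on $\PP^N$. The constant polynomial $1$ is the vector
$\one=(1,0,\dots,0)$. A point of $V^{r+1}$ is written $u=(u_0,\dots,u_r)$.
Among its coordinates $u_{ji}$ we single out the \emph{constant terms}
$c_j=u_{j0}$.

For a variety $Z\subseteq\PP^N$ of pure dimension $r$, set
\[
\Sigma(Z)=\{u\in V^{r+1}:\ u_0,\dots,u_r\text{ have a common zero on }Z\}.
\]
By a \emph{Chow form} of $Z$ we mean any polynomial in $K[u]$ whose zero set
is $\Sigma(Z)$. Those of the empty variety are the nonzero constants.

If $W$ is irreducible of dimension $r$, then $\Sigma(W)$ is an irreducible
hypersurface which determines $W$ \cite{CW}. We recall the reason. The pairs
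$(z,u)$, with $z\in W$ a common zero of $u$, form a vector bundle over $W$ of
total dimension $r+(r+1)N=\dim V^{r+1}-1$. So its projection $\Sigma(W)$ is
closed and irreducible. Through any point $z\in\PP^N$ we can choose, one at a
time, $r+1$ hyperplanes with no common point on $W\setminus\{z\}$. For
$z\in W$ this gives a fibre with one point, so $\Sigma(W)$ is a hypersurface.
For $z\in W'\setminus W$ it shows that $\Sigma(W')\neq\Sigma(W)$.

Let $C_W$ be an irreducible equation of $\Sigma(W)$. The Chow forms of $Z$
are then, up to nonzero scalars, the products of positive powers of the $C_W$,
where $W$ runs over the components of $Z$.

For $Q\in K[u]$ define
\[
Q^*=Q\bigl(u_0-u_0(y)\one,\ \dots,\ u_r-u_r(y)\one\bigr)\in K[u,y].
\]
Geometrically, each hyperplane is translated so as to pass through $y$.
Algebraically, $c_j$ is replaced by $-\sum_{i\ge1}u_{ji}y_i$ and the other
variables are left alone. If $Q$ is a Chow form of $Z$, then $Q^*$ vanishes
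whenever $y\in Z\cap\A^N$. The coefficients of $Q^*$, as a polynomial in $u$,
are the Chow equations; compare \cite{DS} and \cite[Section 4]{Kol99}.

Fix polynomials $\ell_1,\dots,\ell_s\in V$, and let $J$ be the ideal they
generate in $K[y]=K[y_1,\dots,y_N]$. We extend any $K$-linear map
$\lambda:K[y]\to K$ to a $K[u]$-linear map $K[u,y]\to K[u]$.

\begin{lemma}\label{key}
Let $\lambda:K[y]\to K$ be linear, with $\lambda(1)=1$ and $\lambda(J)=0$.
Let $Q$ be a Chow form of a variety $Z\subseteq\PP^N$ of pure dimension $r$.
If $\ell_1,\dots,\ell_s$ have no common zero on $Z\cap\A^N$, then
$\lambda(Q^*)\ne0$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $Z$ is empty, in particular if $r=-1$, then $Q$ is
a nonzero constant and $\lambda(Q^*)=Q$.

Otherwise let $Z_\infty$ be the union of the components of $Z$ which lie at
infinity, and $Z'$ the union of the others. Write $Q=AB$, where $A$ and $B$
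are Chow forms of $Z_\infty$ and $Z'$. The zero set of $A$ is invariant under
changes of the constant terms, so $A$ does not involve them. Hence $A^*=A$ and
\[
\lambda(Q^*)=A\,\lambda(B^*).
\]
As $A\neq0$, it is enough to prove that $\lambda(B^*)\ne0$.

Every component of $Z'$ meets $\A^N$, so some $\ell_i$ is not identically zero
on it. Since $K$ is infinite, some linear combination $\ell$ of the $\ell_i$
vanishes identically on no component of $Z'$. Then $Z'\cap\{\ell=0\}$ has pure
dimension $r-1$, and $B_1=B(u_0,\dots,u_{r-1},\ell)$ is by definition a Chow
form of it. Since $\ell-\ell(y)\one\equiv\ell$ modulo $\ell(y)$, we have
\begin{equation}\label{cut}
B^*|_{u_r=\ell}\equiv B_1^*\pmod{\ell(y)}.
\end{equation}
Now $\lambda$ kills the multiples of $\ell(y)$. So
$\lambda(B^*)|_{u_r=\ell}=\lambda(B_1^*)$, which is nonzero by induction.
\end{proof}

The next lemma is classical, as is the counting argument that proves it.

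\begin{lemma}\label{degree}
Let $X\subseteq\A^N$ be irreducible of dimension $r$, with closure $W$ in
$\PP^N$. Then $C_W^*$ has degree at most $\deg X$ in $y$.
\end{lemma}

\begin{proof}
It suffices to bound the total degree $d$ of $C_W$ in $c=(c_0,\dots,c_r)$. Let
$F$ be the field of rational functions in the remaining $u_{ji}$, and consider
\[
F[c]\longrightarrow F\otimes_KK[X],\qquad G\longmapsto G^*|_X .
\]
An element of the kernel, once its denominators are cleared, vanishes at
every $u$ having a common zero on $X$. Such $u$ are dense in $\Sigma(W)$, by
the irreducibility of the vector bundle above. So the kernel is generated by
$C_W$. The polynomials of degree at most $m$ in $c$ are mapped into an
$F$-space of dimension $H_X(m)$. Therefore, for $m\geq d$,
\[
\binom{m+r+1}{r+1}-\binom{m-d+r+1}{r+1}\le H_X(m).
\]
Dividing by $m^r/r!$ and letting $m\to\infty$ gives $d\le\deg X$.
\end{proof}

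\begin{mainlemma}\label{main}
Let $X\subseteq\A^N$ be a nonempty variety of pure dimension on which
$\ell_1,\dots,\ell_s$ have no common zero. Then there are $h_i\in K[y]$ of
degree less than $\deg X$ such that
\[
1=h_1\ell_1+\cdots+h_s\ell_s\quad\text{on }X.
\]
\end{mainlemma}

\begin{proof}
Let $Q$ be the product of the $C_W$ over the components of the closure of $X$
in $\PP^N$, and let $E\subseteq K[y]$ be the linear span of the coefficients
of $Q^*$. If $1\notin E+J$, some linear map $\lambda$ with $\lambda(1)=1$
kills both $E$ and $J$, contrary to Lemma \ref{key}. Hence $1-G\in J$ for some
$G\in E$. This $G$ vanishes on $X$, and $\deg G\le\deg X$ by Lemma
\ref{degree}.

If $1$ is a linear combination of the $\ell_i$, there is nothing to prove.
Otherwise a basis of their span is part of a system of affine coordinates.
Writing $1-G$ in these coordinates, we get $1-G=\sum_ih_i\ell_i$ with
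$\deg h_i<\deg X$.
\end{proof}

Compare \cite[Corollary 1.4]{Jel}, which is the result applied in \cite{HJS}.

\begin{example}
Take the hyperbola $y_1y_2=1$ and its asymptote $\ell=y_1$. Its Chow form $Q$
is the value of $y_1y_2-y_0^2$ at the cross product $u_0\times u_1$, and
\[
Q^*=(u_{01}u_{12}-u_{02}u_{11})^2\,(y_1y_2-1).
\]
The section by $\ell$ is a point at infinity, with Chow form
$Q(u_0,\ell)=-u_{02}^2$. Congruence \eqref{cut} reads
$u_{02}^2(y_1y_2-1)\equiv-u_{02}^2 \pmod{y_1}$. Cancelling $-u_{02}^2$ leaves
the equation $1-y_1y_2$ of the curve, which equals $1$ on the asymptote.
\end{example}

\section{The Sparse Nullstellensatz}

\begin{proof}[Proof of Theorem \ref{t1}]
The origin is not a common zero, so some $f_i$ has a nonzero constant term and
$0\in P$. In particular $mP\subseteq m'P$ for $0\le m\le m'$. Let
$a_1,\dots,a_N$ be the nonzero lattice points of $P$, the first $n$ being the
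unit vectors. The set
\[
X=\{(x^{a_1},\dots,x^{a_N}):x\in K^n\}\subseteq\A^N
\]
is the graph of a polynomial map, so it is closed and irreducible of dimension
$n$. The substitution $y_j=x^{a_j}$ takes polynomials of degree at most $m$ to
polynomials with exponents in $mP$. Thus
\[
H_X(m)\le\#(mP\cap\Z^n)\sim\vol(P)\,m^n,
\]
and $\deg X\le U$.

Write $f_i=\ell_i(x^{a_1},\dots,x^{a_N})$ with $\deg\ell_i\le1$. The $\ell_i$
have no common zero on $X$. Take $h_i$ from Main Lemma \ref{main} and put
$g_i=h_i(x^{a_1},\dots,x^{a_N})$. Then \eqref{bezout} holds and
$\N(g_i)\subseteq(U-1)P$.
\end{proof}

For Laurent polynomials we first move the origin to the interior of the
polytope, so that the monomials embed a torus as a closed subvariety.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $v_0,\dots,v_\rho$ be affinely independent vertices of $P$. Their
barycentre $\beta$ is in the relative interior of $P$, and
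$a=D\beta=U(v_0+\cdots+v_\rho)$ lies in $DP\cap\Z^n$. Let $a_1,\dots,a_N$ be
all the lattice points of $P$, and put $w_j=a_j-\beta\in\Q^n$.

Since $0$ is in the relative interior of their convex hull, the $w_j$ satisfy
a linear relation with positive integer coefficients. So the monoid $M$ they
generate is a group, free of rank $\rho$. The surjection $K[y]\to K[M]$,
$y_j\mapsto x^{w_j}$, defines an irreducible variety $X\subseteq\A^N$ of
dimension $\rho$.

Let $\Lambda$ be the lattice of integer vectors parallel to $P$. Then
$M\subseteq\Lambda+\Z(v_0-\beta)$, a lattice in which $\Lambda$ has index at
most $\rho+1$. As $H_X(m)\le\#\bigl(m(P-\beta)\cap M\bigr)$, we get
$\deg X\le(\rho+1)U=D$.

Write $x^{-\beta}f_i=\ell_i(x^{w_1},\dots,x^{w_N})$ with $\ell_i$ linear. A
point of $X$ is a homomorphism $\chi:M\to K^*$, and it extends to $\Q^n$
because $K^*$ is divisible. Its restriction to $\Z^n$ is then a point
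$\xi\in(K^*)^n$, and $\ell_i$ takes the value $\chi(-\beta)f_i(\xi)$. Hence the
$\ell_i$ have no common zero on $X$. Main Lemma \ref{main} gives
\[
1=\sum_i\bigl(x^{-\beta}h_i(x^{w_1},\dots,x^{w_N})\bigr)f_i
\quad\text{in }K[\Q^n],\qquad\deg h_i\le D-1.
\]
Let $g_i$ be the sum of those terms of the bracket whose exponents are in
$\Z^n$. The $f_i$ have integer exponents, so \eqref{bezout} holds. Moreover
\[
\N(g_i)\subseteq(D-1)(P-\beta)-\beta=(D-1)P-a,
\]
and therefore $\N(g_if_i)\subseteq DP-a$.

The conclusion persists for any integer $D'\ge D$, with $a+(D'-D)v_0$ in place
of $a$. This covers $D'=n^{2n+3}U^2$ unless $n=\rho=U=1$. In that case
$P=[v,v+1]$. The $f_i$ are not all proportional to one binomial, since it
would have a zero in $K^*$. So $x^v=\sum_i\gamma_if_i$ with $\gamma_i\in K$,
and we take $g_i=\gamma_ix^{-v}$ and $a=v$.
\end{proof}

If $\rho<n$ and one prefers the Euclidean volume, $U^2$ is multiplied by the
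Gram determinant of $\Lambda$. This is a positive integer, so the bound
$n^{2n+3}U^2$ holds with that convention too.

\section{Polynomials in the Radical}

A homogeneous variant of the Rabinowitsch trick extends Theorem \ref{t1} to
systems which do have zeros.

\begin{theorem}\label{t3}
Let $p,f_1,\dots,f_s\in k[x_1,\dots,x_n]$, where $p\ne0$ vanishes at the common
zeros of the $f_i$ in $K^n$. Put $P=\N(1,x_1,\dots,x_n,f_1,\dots,f_s)$ and
$U=n!\vol(P)$. Let $q>\deg p$ be an integer which is nonzero in $k$. Then
$p^U=\sum_ig_if_i$ for some $g_i\in k[x_1,\dots,x_n]$ with
$\N(g_i)\subseteq(qU-1)P$.
\end{theorem}

\begin{proof}
With $a_1,\dots,a_N$ as in the proof of Theorem \ref{t1}, let
\[
X=\{(t,tx^{a_1},\dots,tx^{a_N}):\ t^qp(x)=1\}\subseteq\A^{N+1},
\]
in coordinates $y_0,\dots,y_N$. Let $\tilde p(y_0,\dots,y_n)$ be the
homogenization of $p$ in degree $q-1$. Then $X$ is defined by $y_0\tilde p=1$
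and the equations $y_0^{|a_j|-1}y_j=y_1^{a_{j1}}\cdots y_n^{a_{jn}}$. So it is
closed and isomorphic to the hypersurface $t^qp(x)=1$, which is nonempty of
pure dimension $n$.

A form of degree $j$ restricts to $X$ as $t^jg(x)$ with $\N(g)\subseteq jP$.
Since $y_0\tilde p=1$ on $X$, a polynomial of degree at most $m$ agrees there
with a sum of forms of degrees $m-q+1,\dots,m$. Hence
$H_X(m)\le q\,\#(mP\cap\Z^n)$ and $\deg X\le qU$.

The functions $tf_i$ are linear in $y$ and have no common zero on $X$. By Main
Lemma \ref{main},
\[
1=\sum_{i=1}^s\sum_{j=1}^{qU}t^jg_{ij}(x)f_i(x)
\quad\text{whenever }t^qp(x)=1,
\]
with $\N(g_{ij})\subseteq(j-1)P$. Fix $x$ with $p(x)\ne0$ and average over the
$q$ values of $t$. Only the terms with $j=mq$ remain, and $t^{mq}=p(x)^{-m}$.
Thus the polynomials $g_i=\sum_{m=1}^Up^{U-m}g_{i,mq}$ satisfy
$p^U=\sum_ig_if_i$ wherever $p\neq0$, and so identically. Finally
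$\N(p)\subseteq qP$ gives $\N(g_i)\subseteq(qU-1)P$.
\end{proof}

The exponent $U$ agrees with \cite[Proposition 1]{HJS}. We can always take
$q\le\deg p+2$, and then
\[
\N(g_if_i)\subseteq(1+\deg p)\min\{n+1,s\}^2\,UP.
\]
For $s\ge2$ this follows from $q\le4(1+\deg p)$, and for $s=1$ from
$g_1f_1=p^U$. This recovers the first theorem of \cite[Section 2]{Som}, without
its normality hypothesis.

\begin{thebibliography}{99}

\bibitem{Bro} W.~D. Brownawell, Bounds for the degrees in the Nullstellensatz,
\emph{Ann. of Math.} 126 (1987), 577--591.

\bibitem{CW} W.-L. Chow and B.~L. van der Waerden, Zur algebraischen
Geometrie IX, \emph{Math. Ann.} 113 (1937), 692--704.

\bibitem{DS} J. Dalbec and B. Sturmfels, Introduction to Chow forms, in
\emph{Invariant Methods in Discrete and Computational Geometry}, Kluwer, 1995,
37--58.

\bibitem{DKS} C. D'Andrea, T. Krick and M. Sombra, Heights of varieties in
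multiprojective spaces and arithmetic Nullstellens\"atze,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 549--627.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{HJS} M.~I. Herrero, G. Jeronimo and J. Sabia, On degree bounds for the
sparse Nullstellensatz, arXiv:1812.05505.

\bibitem{Jel} Z. Jelonek, On the effective Nullstellensatz,
\emph{Invent. Math.} 162 (2005), 1--17.

\bibitem{Kol88} J. Koll\'ar, Sharp effective Nullstellensatz,
\emph{J. Amer. Math. Soc.} 1 (1988), 963--975.

\bibitem{Kol99} J. Koll\'ar, Effective Nullstellensatz for arbitrary ideals,
\emph{J. Eur. Math. Soc.} 1 (1999), 313--337.

\bibitem{LMSZ} Z. Li, X. Meng, X. Su and L. Zhu, Sharp effective
Nullstellensatz for projective Cohen--Macaulay schemes, arXiv:2610.34946.

\bibitem{Sha} I.~R. Shafarevich, \emph{Basic Algebraic Geometry 1}, second
edition, Springer, 1994.

\bibitem{Som} M. Sombra, A sparse effective Nullstellensatz,
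\emph{Adv. in Appl. Math.} 22 (1999), 271--295; arXiv:alg-geom/9710003.

\end{thebibliography}

\end{document}
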